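\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conjecture}[thm]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}

\begin{document}

\title[The Zsigmondy Principle for Ramification]{A Short Proof of the Zsigmondy Principle for Ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bridy and Tucker showed that a new prime ramifies at every sufficiently high level of the tower of preimage fields of a postcritically infinite rational function of degree $d$ whose critical points lie in at most $d-1$ wandering grand orbits. Their theorem holds over function fields of characteristic 0 and, under the $abc$ conjecture, over number fields. We give a simpler proof. A single congruence replaces their primitive divisor estimate, and an elementary interpolation argument replaces Yamanoi's theorem on Vojta's conjecture.
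\end{abstract}

\keywords{Preimage fields, ramified primes, $abc$ conjecture}
\subjclass[2020]{37P05; 11G50, 11J97}

\maketitle

\section{Introduction}

Let $K$ be a number field, or a function field in one variable of characteristic 0. Fix $\phi\in K(x)$ of degree $d\geq 2$ and a point $\beta\in\P^1(K)$. The \emph{preimage fields}
$$K_n=K(\phi^{-n}(\beta))$$
form an increasing tower of Galois extensions of $K$. Write $R_\phi$ for the set of critical points of $\phi$, and call $\phi$ \emph{postcritically finite} if each of them has finite forward orbit. Infinite ramification in the towers attached to the other maps was established in \cite{BIJJ}. Building on that work, and on the dynamical analog of Zsigmondy's theorem due to Gratton, Nguyen and Tucker \cite{GNT}, Bridy and Tucker \cite{BT} found a new ramified prime at every high level. Their estimates remain the ones used in later work such as \cite{BT2,PT}.

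This paper gives a simpler proof of their results. Over a function field, a map is \emph{isotrivial} if it is conjugate over $\overline K$ to a map with constant coefficients. For polynomials the statement is as follows.

\begin{thm}[Bridy--Tucker]\label{poly}
Let $\beta\in K$, and let $\phi\in K[x]$ have degree at least 2 and not be postcritically finite. Assume the $abc$ conjecture in the number field case, and that $\phi$ is not isotrivial in the function field case. Then for every large $n$, some prime of $K$ is ramified in $K_n$ and unramified in all $K_m$ with $m<n$.
\end{thm}

The general statement involves grand orbits. Points $y,z\in\P^1(\overline K)$ have the same \emph{grand orbit} if $\phi^r(y)=\phi^s(z)$ for some $r,s\geq0$. A point is \emph{exceptional} if its grand orbit is finite. A point, or its grand orbit, is \emph{wandering} if its forward orbit is infinite. Forward orbits include their starting point. Here is the main theorem.

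\begin{thm}[Bridy--Tucker]\label{main}
Let $\phi\in K(x)$ have degree $d\geq2$ and not be postcritically finite, and let $\beta\in\P^1(K)$ be non-exceptional. Assume the $abc$ conjecture in the number field case, and that $\phi$ is not isotrivial in the function field case. If $R_\phi$ meets at most $d-1$ wandering grand orbits, then for every large $n$, some prime of $K$ is ramified in $K_n$ and unramified in all $K_m$ with $m<n$.
\end{thm}

We use the $abc$ conjecture only for the field $K(\alpha)$, where $\alpha$ is any one critical point of largest canonical height. The hypothesis is worded in \cite{BT} as the $abc$ conjecture for $K$, but the proof there first enlarges $K$ to contain the critical points and some preimages of $\beta$, and applies the conjecture to the enlarged field. That assumption implies ours. Neither proof makes do with the conjecture for the original field when $\alpha$ is not defined over it. (The preprint \cite{H10} reports a proof by OpenAI of the conjecture for all number fields, which would remove the distinction. We have not checked that proof and do not use it.)

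Theorem \ref{main} contains Theorem \ref{poly}. Indeed, a polynomial fixes $\infty$ and has at most $d-1$ other critical points, and a polynomial with a finite exceptional point is conjugate to $x^d$. Our argument also yields the companion result for arbitrary rational functions.

\begin{thm}[Bridy--Tucker]\label{two}
Keep the hypotheses of Theorem \ref{main}, except the bound on the number of grand orbits. Then for every large $n$, some prime of $K$ is ramified in $K_n$ and unramified in all $K_m$ with $m\leq n-2$.
\end{thm}

The framework of the proof is that of \cite{BT}. We replace $\beta$ by a set $E$ of $N$ iterated preimages. A prime at which $\phi^n(\alpha)$ meets $E$ to order one ramifies at level $n$ above $E$, while a prime that ramifies earlier is one at which an earlier iterate of a critical point meets $E$. Heights are used to compare these two sets of primes. We remove two ingredients from the comparison.

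The first is the primitive divisor estimate \cite[Proposition 5.1]{GNT}, which \cite{BT} uses to control the whole earlier orbit of $\alpha$. The trivial height bound for all $d-1$ orbits is exactly borderline, because $(d-1)\sum_{i<n}d^i=d^n-1$. So it is enough to discard the single term $\phi^{n-1}(\alpha)$. This can be done because $E$ and $\phi(E)$ are disjoint modulo almost every prime, an observation of the kind with which the proof of that proposition begins.

The second is the ``Roth-$abc$'' inequality with the sharp coefficient $N-2-\epsilon$. Over function fields, \cite{GNT} and \cite{BT} obtain it from Yamanoi's deep theorem \cite{Yamanoi}. Any coefficient $N-o(N)$ is enough, and Proposition \ref{radical} obtains $N-3\sqrt N$ by passing a plane curve through the points $(b,b')$ with $b\in E$. Auxiliary differential polynomials in Diophantine approximation go back to Kolchin \cite{Kolchin} and Osgood \cite{Osgood}, and differentiating until a nonzero value appears is familiar from Thue's method. The closest elementary result we know is that of An and Phuong \cite{AP}, who interpolate five targets at a time and get the coefficient $2N/5$ for nonarchimedean meromorphic functions. Over number fields we include the short argument of Elkies \cite{Elkies} (see also \cite{Granville,GNT}).

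Beyond textbook facts about heights and reduction, we quote only Belyi's theorem and Baker's theorem on points of canonical height zero. The original proof depends on both as well.

\section{Preliminaries}

Let $L$ be a finite extension of $K$. Primes are always nonarchimedean. For a prime $\p$ of $L$, let $v_\p$ be its normalized valuation, extended in some way to $\overline L$, and let $v_\p^+=\max(v_\p,0)$. A bar over a point, form or map denotes reduction at $\p$.

Write a nonconstant $f\in L(x)$ as $[P:Q]$ with coprime binary forms $P,Q$. Call $\p$ \emph{good} for $f$ if $P$ and $Q$ are $\p$-integral, their resultant is a unit, and their Jacobian $P_XQ_Y-P_YQ_X$ has nonzero reduction. All but finitely many primes are good. At a good prime, reduction commutes with evaluating and iterating $f$ \cite[Theorem 2.18]{Silverman}. The roots of an integral form with nonzero reduction reduce, with multiplicity, to the roots of its reduction. Hence every point of $\bar f^{-1}(\bar y)$ lifts to a point of $f^{-1}(y)$, and every critical point of $\bar f$ lifts to a critical point of $f$.

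\subsection{Heights}
Let $k_\p$ be the residue field at $\p$. Put $N_\p=\log(\#k_\p)/[L:\Q]$ for a number field, and $N_\p=[k_\p:k]$ for a function field with constant field $k$. The \emph{weight} of a set $Z$ of primes is $|Z|=\sum_{\p\in Z}N_\p$. The Weil height $h$ satisfies $h(f(x))=(\deg f)h(x)+O(1)$. By the product formula, $\sum_\p v_\p^+(z)N_\p\leq h(z)$ for $z\in L^\times$, with equality over function fields.

For a finite set $E\subset\P^1(L)$ and $x\in\P^1(L)\setminus E$, let
$$Z_E(x)=\{\p:\bar x=\bar b\text{ for some }b\in E\}.$$
Taking $z=x-b$, or $z=1/x$ if $b=\infty$, shows that this set is finite and that
\begin{equation}\label{upper}
|Z_E(x)|\leq \#E\cdot h(x)+O(1).
\end{equation}
If $E\subset L$ and $x\in L\setminus E$, put $w_\p(x)=\sum_{b\in E}v_\p^+(x-b)$. In the same way,
\begin{equation}\label{total}
\sum_\p w_\p(x)N_\p\leq \#E\cdot h(x)+O(1),
\end{equation}
with equality over function fields. Implied constants never depend on $x$.

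The canonical height $h_\phi$ of \cite{CS} satisfies $h_\phi\circ\phi=dh_\phi$ and $h_\phi=h+O(1)$. A point of $\P^1(\overline K)$ is wandering if and only if its canonical height is positive. For number fields this follows from Northcott's theorem. For non-isotrivial $\phi$ over a function field it is Baker's theorem \cite[Corollary 1.8]{Baker}.

\subsection{The $abc$-conjecture}
Scaling $a+b=c$ to $y+(1-y)=1$ puts the conjecture for a number field $F$ in the following form.

\begin{conjecture}
For each $\epsilon>0$ and all $y\in F\setminus\{0,1\}$,
$$(1-\epsilon)h(y)\leq |Z_{\{0,1,\infty\}}(y)|+O_{F,\epsilon}(1).$$
\end{conjecture}

Passing to a fixed larger number field changes a weight $|Z_E(x)|$ by $O(1)$, since only the ramified primes contribute differently. So the right side may be computed in any fixed finite extension of $F$. In particular, the conjecture passes to subfields.

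\begin{prop}\label{radical}
Let $E\subset L$ have $N\geq1$ elements. If $L$ is a number field, let $F$ be a subfield for which the $abc$ conjecture holds, and otherwise let $F=L$. Then for $x\in F\setminus E$,
$$|Z_E(x)|\geq (N-3\sqrt N)h(x)-O(1).$$
\end{prop}

In both cases we may ignore finitely many $x$.

\begin{proof}[Proof for number fields]
Belyi's theorem \cite{Belyi} gives a nonconstant rational function $f$ over $\Q$ such that $\Delta=f^{-1}\{0,1,\infty\}$ contains $E$ and all critical points of $f$. Let $M=\deg f$. Then $\#\Delta=M+2$ by Riemann--Hurwitz. Enlarge $L$ so that $\Delta\subset\P^1(L)$. Every prime in $Z_{\{0,1,\infty\}}(f(x))$ that is good for $f$ lies in $Z_\Delta(x)$. Apply the conjecture to $f(x)$ with $\epsilon=1/M$, and then \eqref{upper} to $\Delta\setminus E$:
\begin{align*}
(M-1)h(x)&\leq |Z_\Delta(x)|+O(1)\\
&\leq |Z_E(x)|+(M+2-N)h(x)+O(1).
\end{align*}
Thus $|Z_E(x)|\geq(N-3)h(x)-O(1)$.
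\end{proof}

\begin{proof}[Proof for function fields]
Fix a nonconstant $\tau\in L$ and write $z'=dz/d\tau$. Let $D=\lfloor\sqrt N\rfloor$. Since $(D+1)^2>N$, there is a nonzero $A\in L[X,Y]$, of degree at most $D$ in each variable, with $A(b,b')=0$ for all $b\in E$. Put $A_i=\partial^iA/\partial Y^i$. For all but finitely many $x$ the polynomial $A(x,Y)$ is nonzero, so there is a least $j$, with $0\leq j\leq D$, such that
$$y=A_j(x,x')\neq0.$$
Counting poles gives $h(x')\leq2h(x)+O(1)$, and so $h(y)\leq 3Dh(x)+O(1)$. We show that the zeros of $y$ absorb the multiple zeros of every $x-b$.

For $b\in E$ and $0\leq i\leq D$, expand
$$A_i(b+U,b'+V)=\sum_{r,s} a_{rs}U^rV^s,$$
so that $a_{00}=A_i(b,b')$ and $a_{01}=A_{i+1}(b,b')$. These finitely many expansions do not involve $x$. We can therefore choose integers $c_\p\geq0$, independent of $x$ and almost all zero, such that
\begin{itemize}
\item $c_\p\geq|v_\p(z)|$ whenever $z$ is $d\tau$, a nonzero coefficient $a_{rs}$, or a difference of distinct elements of $E$;
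\item $c_\p$ is at least every integer that is the residue at $\p$ of one of the forms $-(a_{10}/a_{01})\,d\tau$ with $a_{01}\neq0$.
\end{itemize}

Suppose that $u=x-b$ has order $m\geq2+5c_\p$ at $\p$. Then $u$ and $u'$ both have order at least $m-1-c_\p>0$. We claim that $A_j(b,b')=0$. If not, then since $A_0(b,b')=0$, the expansion of some $A_i$ with $i<j$ has $a_{00}=0$ and $a_{01}\neq0$. By the choice of $j$ we have $A_i(x,x')=0$, which can be written as
$$\frac{du}{u}=-\frac{a_{10}}{a_{01}}\,d\tau-\sum_{r+s\geq2}\frac{a_{rs}}{a_{01}}\,\frac{u^r(u')^s}{u}\,d\tau.$$
Each term of the sum has order at least $2(m-1-c_\p)-m-3c_\p\geq0$. The left side has residue $m$, so comparing residues gives $m\leq c_\p$. This contradiction proves the claim. The expansion of $y$ in $u$ and $u'$ thus has no constant term, and $v_\p(y)\geq m-1-2c_\p$.

It follows that $v_\p^+(x-b)\leq 1+v_\p^+(y)+5c_\p$ for all $b$ and $\p$. At most one $b\in E$ has $v_\p(x-b)>c_\p$, so
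$$w_\p(x)\leq 1+v_\p^+(y)+(N+4)c_\p.$$
Multiply by $N_\p$ and sum over $Z_E(x)$, outside which $w_\p(x)=0$. The equality in \eqref{total} gives
$$Nh(x)\leq |Z_E(x)|+h(y)+O(1)\leq |Z_E(x)|+3\sqrt N\,h(x)+O(1),$$
as required.
\end{proof}

\begin{cor}\label{simple}
In the setting of Proposition \ref{radical}, the set $W(x)=\{\p:w_\p(x)=1\}$ satisfies $|W(x)|\geq(N-6\sqrt N)h(x)-O(1)$.
\end{cor}
\begin{proof}
Apart from the finitely many primes where $E$ is not integral, every $\p\in Z_E(x)\setminus W(x)$ has $w_\p(x)\geq2$. So $2|Z_E(x)|\leq|W(x)|+Nh(x)+O(1)$ by \eqref{total}, and Proposition \ref{radical} applies.
\end{proof}

\subsection{Base extension}
We return from $L$ to $K$ by a standard fact.

\begin{lem}\label{base}
Let $M/K$ be a finite Galois extension. Let $\p$ be a prime of $L$ that is unramified over $K$, and let $\q$ be the prime of $K$ below it. Then $\q$ ramifies in $M$ if and only if $\p$ ramifies in $LM$.
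\end{lem}
\begin{proof}
If $\q$ is unramified in $M$, then $\p$ is unramified in $LM$ by base change. If $\p$ is unramified in $LM$, a prime of $LM$ above $\p$ is unramified over $K$. So is its restriction to $M$, and all primes of $M$ above $\q$ are conjugate.
\end{proof}

\section{Criteria for ramification}

The next two criteria are those of \cite{BIJJ} and \cite[Section 3]{BT}. Both can be read off from one binary form.

\begin{prop}\label{criteria}
Suppose that $R_\phi\subset\P^1(L)$. Let $\p$ be good for $\phi$, let $b\in L$ be $\p$-integral, and let $n\geq1$.
\begin{itemize}
\item[(a)] If $\p$ ramifies in $L(\phi^{-n}(b))$, then $\phi^i(\gamma)$ reduces to $\bar b$ for some $\gamma\in R_\phi$ and $1\leq i\leq n$.
\item[(b)] If $\alpha\in R_\phi$, $\phi^n(\alpha)\neq\infty$ and $v_\p(\phi^n(\alpha)-b)=1$, then $\p$ ramifies in $L(\phi^{-n}(b))$.
\end{itemize}
\end{prop}
\begin{proof}
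Write $\phi^n=[P_n:Q_n]$ with $\p$-integral forms whose reductions have no common root. Then $L(\phi^{-n}(b))$ is the splitting field of $G=P_n-bQ_n$, and $\bar G\neq0$.

(a) By Hensel's lemma, $\bar G$ must have a multiple root $z$. This is a critical point of $\bar\phi^n$ with $\bar\phi^n(z)=\bar b$. By the chain rule, $\bar\phi^{n-i}(z)$ is critical for $\bar\phi$ for some $1\leq i\leq n$. Lift it to $\gamma\in R_\phi$.

(b) Let $x=\phi^n(\alpha)$, and let $a\in L^2$ be $\p$-integral homogeneous coordinates for $\alpha$, one of them a unit. Since $P_n(a)=xQ_n(a)$ and $x$ is integral, $Q_n(a)$ is a unit. Hence $G(a)=(x-b)Q_n(a)$ has valuation 1. By Gauss's lemma, $G$ is a product of integral linear forms over its splitting field. If $\p$ were unramified there, their values at $a$ would have nonnegative integer valuations with sum 1, so $\bar\alpha$ would be a simple root of $\bar G$. But $\bar G$ is also the reduction of $P_n-xQ_n$, which has a multiple root at the critical point $\alpha$.
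\end{proof}

\section{Proofs of Main Theorems}

As in \cite{GNT,BT}, we work with the points that first reach $\beta$ at a given time.

\begin{lem}\label{target}
Let $\beta$ be non-exceptional and let $N_0>0$. There are $t\geq2$ and a set $E\subset\phi^{-t}(\beta)$ with more than $N_0$ elements such that
\begin{itemize}
\item[(a)] $E$ is disjoint from $\{\infty\}$, from $\phi(E)\cup\phi^2(E)$, and from the forward orbit of every critical point;
\item[(b)] $K_{t+n}=K_t(\phi^{-n}(E))$ for all $n\geq0$.
\end{itemize}
\end{lem}
\begin{proof}
Let $E_j$ be the set of points whose orbit first reaches $\beta$ at time $j\geq0$. These sets are disjoint, and $E_{j+1}=\phi^{-1}(E_j)\setminus\{\beta\}$. None is empty. Otherwise $B=\bigcup_j E_j$ would be finite with $\phi^{-1}(B)\subset B$, and surjectivity of $\phi$ would force $\phi^{-1}(B)=B$, making $\beta$ exceptional.

A forward orbit meets only finitely many $E_j$, since otherwise it would be infinite and yet return to $\beta$. So for large $j$ the set $E_j$ avoids $\infty$ and the forward orbits of $\beta$ and of the critical points, and then $\#E_{j+1}=d\,\#E_j$. Take $E=E_t$ with $t$ large. Since $\phi(E)\subset E_{t-1}$ and $\phi^2(E)\subset E_{t-2}$, (a) holds.

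A point of $\phi^{-(t+n)}(\beta)$ lies in some $E_j$ with $j\leq t+n$. If $j\leq t$, it is defined over $K_t$. If $j>t$, it is a forward image of a point of $\phi^{-n}(E)$. This gives one inclusion in (b), and the other is clear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $t$ and $E$ from Lemma \ref{target} with $N=\#E>36d^2$. Let $L=K_t(R_\phi)$ and $L_n=L(\phi^{-n}(E))=LK_{t+n}$.

In each wandering grand orbit that meets $R_\phi$, choose a critical point of largest canonical height. Call these points $\alpha_1,\dots,\alpha_g$, so that $1\leq g\leq d-1$, and let $\alpha=\alpha_1$ have the largest canonical height $H>0$ among them. A wandering $\gamma\in R_\phi$ satisfies $\phi^r(\gamma)=\phi^s(\alpha_j)$ for some $j,r,s$, and comparing canonical heights gives $s\leq r$. The other critical points have finite orbits. Hence there is a finite subset $T$ of the critical orbits such that, for all $\gamma\in R_\phi$ and $i\geq0$,
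\begin{equation}\label{orbits}
\phi^i(\gamma)\in T\cup\{\phi^\ell(\alpha_j):0\leq\ell\leq i,\ 1\leq j\leq g\}.
\end{equation}
Let $S$ consist of the primes of $L$ that are not good for $\phi$, those ramified over $K$, those at which some element of $E$ is not integral, and those in $Z_E(y)$ for some $y\in T\cup\phi(E)$. This set is finite by Lemma \ref{target}(a).

For large $n$ we have $\phi^n(\alpha)\in K(\alpha)\setminus E$. By Corollary \ref{simple},
\begin{equation}\label{new}
|W(\phi^n(\alpha))|\geq(N-6\sqrt N)d^nH-O(1).
\end{equation}
Let $Y_n$ be the union of the sets $Z_E(\phi^\ell(\alpha_j))$ for $0\leq\ell\leq n-1$ and $1\leq j\leq g$, omitting the one pair $(\ell,j)=(n-1,1)$. By \eqref{upper} and $g\leq d-1$,
\begin{equation}\label{old}
\begin{split}
|Y_n|&\leq NH\Bigl(g\,\frac{d^n-1}{d-1}-d^{n-1}\Bigr)+O(n)\\
&\leq (N-N/d)d^nH+O(n).
\end{split}
\end{equation}
Since $N/d>6\sqrt N$, for every large $n$ there is a prime $\p\in W(\phi^n(\alpha))$ outside $S\cup Y_n$. It ramifies in $L_n$ by Proposition \ref{criteria}(b).

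Suppose that $\p$ ramifies in $L_{n-1}$. Then it ramifies in $L(\phi^{-(n-1)}(b))$ for some $b\in E$. By Proposition \ref{criteria}(a), some $\phi^i(\gamma)$ with $\gamma\in R_\phi$ and $i\leq n-1$ reduces to $\bar b$. As $\p\notin S\cup Y_n$, the only possibility left by \eqref{orbits} is $\phi^i(\gamma)=\phi^{n-1}(\alpha)$. Applying $\phi$ gives
$$\phi(b)\equiv\phi^n(\alpha)\pmod\p.$$
But $\phi^n(\alpha)$ is congruent to a point of $E$, so $\p\in Z_E(\phi(b))\subset S$, a contradiction.

By Lemma \ref{base}, the prime of $K$ below $\p$ ramifies in $K_{t+n}$ but not in $K_{t+n-1}$, and therefore in no earlier field of the tower.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
Now $g\leq2d-2\leq d(d-1)$. Repeat the preceding proof with $N>36d^4$, adding to $S$ the sets $Z_E(y)$ for $y\in\phi^2(E)$. Define $Y_n$ using $0\leq\ell\leq n-2$ and omitting the pair $(n-2,1)$. Then \eqref{old} becomes $|Y_n|\leq(N-N/d^2)d^nH+O(n)$, so \eqref{new} again gives a prime $\p\in W(\phi^n(\alpha))$ outside $S\cup Y_n$. It ramifies in $L_n$. If it ramified in $L_{n-2}$, then $\phi^{n-2}(\alpha)$ would reduce to $\bar b$ for some $b\in E$, and $\p$ would lie in $Z_E(\phi^2(b))\subset S$. Lemma \ref{base} completes the proof.
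\end{proof}

\end{document}
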